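# The hierarchy of higher order spreading models can have any length up to ω₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argyros, Kanellopoulos and Tyros showed that the higher order spreading models of a Banach space form an increasing hierarchy $(\mathcal{SM}_\xi(X))_{1\le\xi<\omega_1}$, and asked whether it stabilizes when $X$ is separable. We construct a separable superreflexive space in which every countable order brings a new spreading model, even up to equivalence. The isometric version of the question fails already for a renorming of $\ell_2$. Every countable length occurs as well. We also prove that the hierarchy of $L_p$ stabilizes at $1$, and that of $c_0$ exactly at $\omega$.

## 1. Introduction

All spaces are real. Call a countable ordinal $\xi\ge1$ a *jump* of $X$ if some member of $\mathcal{SM}_\xi(X)$ is equivalent to no member of $\bigcup_{1\le\zeta<\xi}\mathcal{SM}_\zeta(X)$. Call it an *isometric jump* if $\mathcal{SM}_\xi(X)\ne\bigcup_{1\le\zeta<\xi}\mathcal{SM}_\zeta(X)$.

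**Known results.** The main theorem of Argyros, Kanellopoulos and Tyros [1] is that the classes $\mathcal{SM}_\xi(X)$ are well defined and increasing. The same authors produced jumps in spaces that depend on the ordinal.

- For each finite $k$, there is a reflexive space with an $\ell_1$ spreading model of order $k+1$ and none of order $k$ [2].
- Their transfinite examples give a jump at any prescribed countable limit ordinal; see [3, Chapter 11] and [1, Section 4].

Sarı and Tyros [4] later studied the domination order within each level.

The Question in [1, Section 4] asks whether the hierarchy of every separable space stabilizes at a countable ordinal, isometrically or up to equivalence. The introduction of [3] also lists the isometric question as open for $L_p$ and for $c_0$, and leaves open whether the hierarchy of $c_0$ stabilizes at $2$. To my knowledge these questions have remained open. We answer all of them.

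**Theorem A.** *Let $1\le\alpha\le\omega_1$ and let $h:\mathbb N\to(1,\infty)$ be nondecreasing and unbounded. There is a separable superreflexive space $X_\alpha$ with a 1-unconditional basis such that:*

1. *the jumps of $X_\alpha$ are exactly the countable ordinals $\xi$ with $1\le\xi\le\alpha$;*
2. *every $n$-dimensional subspace of $X_\alpha$ is $h(n)$-isomorphic to $\ell_2^n$.*

*In particular, the hierarchy of $X_{\omega_1}$ increases strictly, up to equivalence, at every countable ordinal.*

**Theorem B.** *For every $\varepsilon>0$ there is a norm on $\ell_2$, with $\|x\|_2\le\|x\|\le(1+\varepsilon)\|x\|_2$, for which every countable $\xi\geq 1$ is an isometric jump.*

**Theorem C.** *Let $1\le p<\infty$ and $2\le\alpha<\omega_1$. There is a reflexive space with a 1-unconditional basis that has the $\ell_p$ basis as a spreading model of order $\alpha$, and has no equivalent spreading model of smaller order.*

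**Theorem D.** *(a) If $X$ is stable in the sense of Krivine and Maurey, for example $X=L_p$ with $1\le p<\infty$, then $\mathcal{SM}_\xi(X)=\mathcal{SM}_1(X)$ for all $\xi$.*

*(b) For $\omega\le\xi<\omega_1$ we have $\mathcal{SM}_\xi(c_0)=\bigcup_{d<\omega}\mathcal{SM}_d(c_0)$. No single finite level equals this union.*

The function $h$ in Theorem A cannot be taken bounded when $\alpha>1$. The space would then be isomorphic to $\ell_2$, whose only jump is $1$ by Theorem D.

The main tool is a localization lemma (Section 3), which detects the exact order of a generating family. Norms built from plegma families come from [1–3]. Placing continuum many structures along the branches of one countable tree is an idea familiar from James tree spaces and from [5]. Exponents tending rapidly to $2$ are a standard source of nearly Hilbertian spaces. The path argument in Section 7 adapts the plegma paths of [1].

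## 2. Preliminaries

We write $s(k)$ for the $k$-th element of $s\subseteq\mathbb N$. A *spread* of a finite set $s$ is a set $t$ of the same size with $t(k)\ge s(k)$ for all $k$. A family of finite sets is *regular* if it is compact in $\{0,1\}^{\mathbb N}$ and closed under subsets and spreads.

A family $\mathcal F$ is *regular thin* if no member is a proper initial segment of another, and the tree $\widehat{\mathcal F}$ of initial segments of its members is regular. The order $o(\mathcal F)$ is the rank of this tree. We always assume $o(\mathcal F)\ge1$. The letters $\mathcal F,\mathcal G,\mathcal H$ denote regular thin families, and $L,M$ denote infinite subsets of $\mathbb N$. Put
$$\mathcal F^\circ=\widehat{\mathcal F}\setminus\mathcal F,\qquad \mathcal F{\restriction}M=\{s\in\mathcal F:s\subseteq M\}.$$

A tuple $(s_1,\dots,s_n)$ of nonempty finite sets is *plegma* if the numbers $s_i(k)$ increase strictly with the lexicographic order of $(k,i)$. In particular, the sets are disjoint.

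We identify a spreading sequence with its seminorm $N$ on $c_{00}$, and put $\mathbf 1_n=e_1+\dots+e_n$. A bounded family $(x_s)_{s\in\mathcal F\restriction M}$ *generates* $N$ if, for every $a\in\mathbb R^n$,
$$\Big\|\sum_{i\le n}a_ix_{s_i}\Big\|\longrightarrow N(a)$$
as $\min s_1\to\infty$ over plegma tuples in $\mathcal F{\restriction}M$. The convergence is then uniform on $[-1,1]^n$. Up to shrinking $M$, this is the definition in [1]. The class $\mathcal{SM}_\xi(X)$ consists of the seminorms generated in $X$ with $o(\mathcal F)=\xi$.

We use the following facts from [1, Sections 2–5].

- **(F1)** Regular thin families of every countable order exist, and $o(\mathcal F{\restriction}M)=o(\mathcal F)$. Given $M$ and a finite colouring of $\mathcal F{\restriction}M$, there is $L\subseteq M$ such that $\mathcal F{\restriction}L$ is monochromatic and every infinite subset of $L$ has an initial segment in $\mathcal F$.
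- **(F2)** If $(t,t')$ is a plegma pair in $\mathcal F$, then $|t|\le|t'|$. Hence $\max t<\max t'$.
- **(F3)** Every bounded family $(x_s)_{s\in\mathcal F\restriction M}$ generates a spreading seminorm on some $L\subseteq M$. Every member of $\mathcal{SM}_\xi(X)$ can be generated using any prescribed $\mathcal F$ with $o(\mathcal F)\geq\xi$.
- **(F4)** For every map from $\mathcal F{\restriction}M$ to a compact metrizable space, there is $L\subseteq M$ such that its restriction to $\mathcal F{\restriction}L$ extends continuously to $\widehat{\mathcal F}{\restriction}L$. In particular, that restriction converges as $\min s\to\infty$.

If $t\in\mathcal F^\circ$, then $t\cup\{m\}\in\widehat{\mathcal F}$ for all large $m$. It follows that $\mathcal F^\circ$ is closed under subsets and spreads, and that $\mathcal F{\restriction}L$ is dense in $\widehat{\mathcal F}{\restriction}L$.

The same observation gives a *cyclic construction* of plegma $n$-tuples in $\mathcal F{\restriction}L$. Start with $n$ empty sets and visit them cyclically. Whenever the current set is not in $\mathcal F$, append a sufficiently large element of $L$, larger than all elements used so far. The process terminates because $\widehat{\mathcal F}$ has no infinite branch.

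A *sequence lattice* on a countable set $V$ is a Banach space with a normalized 1-unconditional basis $(e_v)_{v\in V}$. We write $Ex$ for the restriction of $x$ to $E\subseteq V$. For $1\le q<\infty$, a *lower $q$-estimate* means that $\|\sum x_i\|^q\ge\sum\|x_i\|^q$ for disjointly supported vectors. A family $(y_s)$ is *null* if it is bounded and tends to $0$ coordinatewise as $\min s\to\infty$.

## 3. Localization

In this section $Z$ is a sequence lattice on $V$ with a lower $q$-estimate.

**Lemma 1.** *Let $K$ be a compact family of finite subsets of $\mathbb N$, and let $c:V\to K$ be any map. Let $(x_s)_{s\in\mathcal F\restriction M}$ be bounded in $Z$, and let $\varepsilon>0$. There are $L=\{l_1<l_2<\cdots\}\subseteq M$ and integers $1\le b_0<b_1<\cdots$ with the following property. Put*
$$I_0=[1,b_0],\qquad I_{l_k}=(b_{k-1},b_k],\qquad I(s)=\bigcup_{l\in s}I_l,$$
$$D_s=\{v\in V:c(v)\subseteq I_0\cup I(s)\}.$$
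*Then $\|x_s-D_sx_s\|\le\varepsilon$ for all $s\in\mathcal F{\restriction}L$.*

*Proof.* Suppose $\|x_s\|\le C$. Let $\mathcal B$ be the countable algebra of clopen subsets of $K$, and define $\nu_s\in[0,C]^{\mathcal B}$ by $\nu_s(A)=\|c^{-1}(A)x_s\|$. By (F4), after shrinking $M$, this extends to a continuous map $t\mapsto\nu_t$ on $\widehat{\mathcal F}{\restriction}M$. By density, each $\nu_t$ is finitely subadditive and satisfies
$$\sum_i\nu_t(A_i)^q\le C^q\quad\text{for disjoint }A_i\in\mathcal B.\tag{1}$$

Consider the clopen sets $W(a,b)=\{u\in K:u\cap(a,b]\ne\emptyset\}$. We claim that for each $t$ and each $\delta>0$ there is $a$ such that $\nu_t(W(a,b))\le\delta$ for all $b$.

Since $K$ is countable, we can choose $\delta_u>0$ with $\sum_{u\in K}\delta_u\le\delta$. Each $u$ has a clopen neighbourhood $U_u$ such that $\nu_t(A)\le\delta_u$ for all clopen $A\subseteq U_u\setminus\{u\}$. Otherwise we could successively choose infinitely many disjoint clopen sets $A$ missing $u$ with $\nu_t(A)>\delta_u$, contrary to (1). Cover $K$ by $U_{u_1},\dots,U_{u_r}$, and take $a$ larger than every element of $u_1\cup\dots\cup u_r$. Then $W(a,b)$ contains no $u_i$, so
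$$\nu_t(W(a,b))\le\sum_i\nu_t(W(a,b)\cap U_{u_i})\le\delta.$$
This proves the claim.

Choose $\varepsilon_t>0$, for $t\in\widehat{\mathcal F}{\restriction}M$, with $\sum_t\varepsilon_t\le\varepsilon$. Let $a(t)\ge1$ be given by the claim for $\delta=\varepsilon_t/2$. By continuity at $t$, for each $b$ there is $m(t,b)$ such that
$$\nu_s(W(a(t),b))\le\varepsilon_t\tag{2}$$
whenever $t$ is a proper initial segment of $s\in\mathcal F{\restriction}M$ and $\min(s\setminus t)\ge m(t,b)$.

Put $b_0=a(\emptyset)$. Alternately choose increasing $l_k\in M$ and $b_k$ so that, for $t\in\widehat{\mathcal F}$,
$$l_k\ge m(t,b_{k-1})\ \text{ if }t\subseteq\{l_1,\dots,l_{k-1}\},\qquad b_k\ge a(t)\ \text{ if }t\subseteq\{l_1,\dots,l_k\}.$$

Let $s=\{l_{k_1}<\dots<l_{k_r}\}\in\mathcal F$. Put $k_0=0$, and let $t_i$ be the initial segment of $s$ of length $i$. The complement of $I_0\cup I(s)$ is the union of the gaps
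$$(b_{k_i},b_{k_{i+1}-1}]\quad(0\le i<r),\qquad (b_{k_r},\infty).$$
Restrict $x_s$ to those $v$ for which $c(v)$ meets the $i$-th gap. For $i<r$ this restriction has norm at most $\varepsilon_{t_i}$, by (2). For the last gap it has norm at most $\sup_b\nu_s(W(a(s),b))\le\varepsilon_s$. Summing these bounds proves the lemma. ∎

**Lemma 2.** *In Lemma 1, suppose also that $o(\mathcal G)>o(\mathcal F)$. After shrinking $L$, keeping the intervals $I_l$, the following holds. If $s,s'\in\mathcal F{\restriction}L$ are disjoint, there is no plegma pair $(t,t')$ with $|t|\le|t'|$ such that*
$$t\notin\mathcal G^\circ,\qquad t\subseteq I(s),\qquad t'\cap[1,\max t)\subseteq I_0\cup I(s').$$

*Proof.* For $r\subseteq L$ put $\pi(r)=\{\min I_l:l\in r\}$. Colour $s\in\mathcal F{\restriction}L$ according to whether $\pi(s)\in\mathcal G^\circ$, and shrink $L$ by (F1).

Suppose that $\pi(s)\notin\mathcal G^\circ$ for all $s\in\mathcal F{\restriction}L$. If $\pi(r)\in\widehat{\mathcal G}$, then no proper initial segment of $r$ belongs to $\mathcal F$. Extending $r$ to an infinite subset of $L$ shows that $r\in\widehat{\mathcal F}$. Thus $\pi^{-1}$ embeds the tree $\widehat{\mathcal G}{\restriction}\pi(L)$ into $\widehat{\mathcal F}$. By (F1) this gives $o(\mathcal G)\le o(\mathcal F)$, a contradiction.

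Hence $\pi(s)\in\mathcal G^\circ$ for all $s\in\mathcal F{\restriction}L$. Suppose $(t,t')$ is as in the statement. If $t$ met each $I_l$ at most once, it would be a spread of a subset of $\pi(s)$, and so would belong to $\mathcal G^\circ$. Therefore $t(k),t(k+1)\in I_l$ for some $k$ and some $l\in s$. Since $t(k)<t'(k)<t(k+1)$, we have $t'(k)\in I_l\cap[1,\max t)$. This is impossible, because $I_l$ is disjoint from $I_0\cup I(s')$. ∎

We also need a disjointification lemma. Compare [3, Chapter 6].

**Lemma 3.** *(a) Suppose $(x_s)_{s\in\mathcal F\restriction M}$ generates $N$ in $Z$. After shrinking $M$, there is $x\in Z$ such that $(x_s-x)$ is null and generates a seminorm $N_0$. Moreover,*
$$\|x\|\Big|\sum a_i\Big|\le N(a),\qquad |N(a)-N_0(a)|\le\|x\|\Big|\sum a_i\Big|.\tag{3}$$
*Thus $N$ is equivalent to $\|x\||\sum a_i|+N_0(a)$, and $x=0$ if $N(\mathbf 1_n)=o(n)$.*

*(b) Suppose a null family $(y_s)_{s\in\mathcal F\restriction L}$ generates $N_0$. For all $n$ and $\delta>0$ there are a plegma tuple $(s_i)_{i\le n}$ in $\mathcal F{\restriction}L$ and disjointly supported restrictions $z_i$ of $y_{s_i}$ such that*
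$$\Big|\,\Big\|\sum a_iz_i\Big\|-N_0(a)\Big|\le\delta\qquad(a\in[-1,1]^n).$$
*In particular, $N_0$ is 1-unconditional.*

*Proof.* (a) Applying (F4) in $[-C,C]^V$ gives a coordinatewise limit $x$. Its finite restrictions are uniformly bounded, so the lower $q$-estimate implies that $\sum x(v)e_v$ converges in $Z$. Now apply (F3). The first inequality in (3) follows from coordinatewise convergence, and the second from the triangle inequality.

(b) Take an injection $\iota:V\to\mathbb N$. Apply Lemma 1 inside $L$ with $c(v)=\{\iota(v)\}$ and $\varepsilon=\delta/(3n)$. For a plegma tuple in the resulting set, put $z_i=\iota^{-1}(I(s_i))y_{s_i}$. These vectors are disjointly supported. Since $\iota^{-1}(I_0)$ is finite, $\|y_{s_i}-z_i\|\le2\delta/(3n)$ once $\min s_1$ is large. The conclusion follows by taking $\min s_1$ large enough. ∎

## 4. Realizing a class of norms at a prescribed order

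Fix $q$. For a 1-unconditional norm $N$, let $\Delta_n(N)$ be the least constant such that
$$N\Big(\sum_{i\le n}z_i\Big)\le\Delta_n(N)\Big(\sum_{i\le n}N(z_i)^q\Big)^{1/q}$$
for all disjointly supported $z_1,\dots,z_n$.

A *chart* on $V$ is a pair $(E,N)$, where $E\subseteq V$ is finite and nonempty and $N$ is a 1-unconditional norm on $\mathbb R^E$ with $N(e_v)=1$. We abbreviate $N(Ex)$ to $N(x)$. Suppose we are given a collection of charts that covers $V$ and is closed under restriction to nonempty subsets. Its *$q$-gluing* is the completion $Z$ of $c_{00}(V)$ under
$$\|x\|=\sup\Big(\sum_kN_k(x)^q\Big)^{1/q},$$
where the supremum runs over finite families of charts $(E_k,N_k)$ with disjoint domains.

This is a sequence lattice with $\|x\|_q\le\|x\|\le\|x\|_1$. Restricting charts to the supports of disjoint vectors shows that it has a lower $q$-estimate. If $z_1,\dots,z_n$ are disjointly supported and $E_k$ meets at most $r_k$ of their supports, then
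$$N_k\Big(\sum_iz_i\Big)^q\le\Delta_{r_k}(N_k)^q\sum_iN_k(z_i)^q,\qquad\sum_kN_k(z_i)^q\le\|z_i\|^q.\tag{4}$$
In particular, $\Delta_n(Z)$ is at most the supremum of $\Delta_n(N)$ over all charts.

**Proposition 4.** *Let $(w_n)$ be nondecreasing and unbounded. Let $\mathcal C$ be a nonempty set of normalized 1-unconditional spreading norms $N$, each with a lower $q$-estimate and with $\Delta_n(N)\le w_n$ for all $n$. For every $1\le\alpha<\omega_1$ there is a sequence lattice $Y$, with a lower $q$-estimate and $\Delta_n(Y)\le w_n$, such that:*

*(a) every $N\in\mathcal C$ is generated by a null family of order $\alpha$ in $Y$;*

*(b) if a null family of order less than $\alpha$ in $Y$ generates $N_0$, then $N_0(\mathbf 1_n)=o(w_nn^{1/q})$.*

*Proof.* The topology of pointwise convergence on $\mathcal C$ is separable and metrizable, since all its members are 1-Lipschitz for the $\ell_1$ norm. Let $\mathcal U$ be a countable base of nonempty open sets. Fix $\mathcal G$ of order $\alpha$ and put $V=\mathcal U\times\mathcal G$.

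For each plegma tuple $(t_i)_{i\le l}$ in $\mathcal G$ with $l\le\min t_1$, all $U_1,\dots,U_l\in\mathcal U$, and each $N\in\bigcap_iU_i$, take the chart
$$E=\{(U_i,t_i):i\le l\},\qquad x\mapsto N\big(x(U_1,t_1),\dots,x(U_l,t_l)\big).$$
These charts cover $V$. They are closed under restriction because each $N$ is spreading. Let $Y$ be their $q$-gluing.

(a) Take a decreasing neighbourhood base $(U^m)$ at $N$ from $\mathcal U$, and put $y_t=e_{(U^{\min t},t)}$. This family is null. Let $(t_i)_{i\le n}$ be plegma with $m=\min t_1\ge n$. Then
$$N(a)\le\Big\|\sum a_iy_{t_i}\Big\|\le\sup\Big(\sum_kN_k(A_ka)^q\Big)^{1/q},$$
where the supremum runs over partitions $(A_k)$ of $\{1,\dots,n\}$ and norms $N_k\in U^m$. As $m\to\infty$, the right side tends to $N(a)$, by the lower $q$-estimate for $N$.

(b) Let $(y_s)$ generate $N_0$. We may assume $\|y_s\|\le1$. Given $\varepsilon>0$, apply Lemmas 1 and 2 with $K=\widehat{\mathcal G}$ and $c(U,t)=t$.

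In a chart with more than $b_0$ points, all the sets $t_i$ avoid $I_0$. By (F2) and Lemma 2, such a chart cannot contain distinct points $v\in D_s$ and $v'\in D_{s'}$ with $s,s'\in\mathcal F{\restriction}L$ disjoint.

Take $s_i,z_i$ from Lemma 3(b), and put $z_i'=D_{s_i}z_i$. Then every chart meets at most $b_0$ of the supports of the $z_i'$. The vectors $z_i-z_i'$ are disjointly supported and have norm at most $\varepsilon$. Using (4) and letting $\delta\to0$, we get
$$N_0(\mathbf 1_n)\le(w_{b_0}+\varepsilon w_n)n^{1/q}.$$
Since $b_0$ does not depend on $n$, this proves (b). ∎

**Proof of Theorem C.** Apply Proposition 4 with $q=2p$, $\mathcal C=\{\|\cdot\|_p\}$ and $w_n=n^{1/p-1/q}$. Part (a) gives the model of order $\alpha$.

Let $N$ be any model of $Y$ of smaller order, and let $a=(1,-1,\dots,1,-1)\in\mathbb R^{2n}$. Lemma 3 and part (b) give
$$N(a)=N_0(a)=N_0(\mathbf 1_{2n})=o(n^{1/p}).$$
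So $N$ is equivalent neither to the $\ell_p$ norm nor to the $\ell_1$ norm. As $\alpha\ge2$, the space $Y$ contains no copy of $\ell_1$. By the lower estimate it contains no copy of $c_0$. James's theorem on unconditional bases [8, Section 1.c] shows that it is reflexive. ∎

## 5. One space for all orders

In Sections 5 and 6 we take $q=2$.

**Parameters.** Fix real numbers $1<m_0<m_1<\cdots$ and a nondecreasing unbounded function $g:\mathbb N\to[m_0,\infty)$. Put $n_0=1$. For $j\geq 1$, choose an integer $r_j\ge n_{j-1}$ with $g(r_j)\ge m_j$. Then choose an integer $n_j>r_j$ so large that $\theta_j=\log m_j/\log n_j$ satisfies $\theta_j\le1/4$ and $r_j^{\theta_j}\le m_0$. Define
$$\frac1{p_j}=\frac12+\theta_j,\qquad w_n=\sup_{j\ge1}\min(n,n_j)^{\theta_j}.$$
These choices give
$$w_n\le\min\{g(n),n^{1/4}\},\qquad w_{n_j}=m_j,\qquad \min(n_j,n_k)^{\theta_k}\le m_{j-1}\quad(k\ne j).\tag{5}$$
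For the bound by $g(n)$, consider $n\le r_j$ and $n>r_j$ separately.

**Codes.** There are countably many pairs $(d,\mathcal P)$ with $d\ge0$ an integer and $\mathcal P$ a family of subsets of $[1,d]$. Code them injectively by positive integers. Let $\mathcal G[d]$ be the code of
$$\big(d,\{u\in\mathcal G^\circ:u\subseteq[1,d]\}\big).$$
The integer $\mathcal G[d]$ determines $d$ and all $\mathcal G[d']$ with $d'\le d$. It tends to infinity with $d$. The code $\mathcal G[0]$ does not depend on $\mathcal G$.

**The space.** For $t\in\mathcal H$ put $v(t,\mathcal H)=(t,\mathcal H[\max t])$. Let $V$ be the set of all these pairs, as $\mathcal H$ ranges over *all* regular thin families. The set $V$ is countable.

A *chart of type $j$* is a set $\{v(t_i,\mathcal H):i\le l\}$ equipped with the $\ell_{p_j}$ norm, where

- $(t_i)_{i\le l}$ is a plegma tuple in $\mathcal H$ and $l\le n_j$;
- $j=\mathcal H[d]$ for some $1\le d\le\min t_1$.

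We regard the type as part of the chart. These charts cover $V$ and are closed under restriction. Let $X$ be their 2-gluing.

By Hölder's inequality, a chart of type $j$ has $\Delta_n\le\min(n,n_j)^{\theta_j}$. Hence $\Delta_n(X)\le w_n$.

For each $\mathcal G$, use (F3) to choose a model $N_{\mathcal G}\in\mathcal{SM}_{o(\mathcal G)}(X)$ generated by a subfamily of $(e_{v(t,\mathcal G)})_{t\in\mathcal G}$. If $j=\mathcal G[d]$ with $d\ge1$, then every plegma $n_j$-tuple in $\mathcal G$ starting after $d$ gives a chart of type $j$. Therefore
$$N_{\mathcal G}(e_1)=1,\qquad N_{\mathcal G}(\mathbf 1_n)\le n^{3/4},\qquad N_{\mathcal G}(\mathbf 1_{n_j})=m_j\sqrt{n_j}\quad(j=\mathcal G[d]).\tag{6}$$

The next estimate will show that families of smaller order cannot reproduce the last equality.

**Proposition 5.** *Let $o(\mathcal F)<o(\mathcal G)$. Suppose a null family $(y_s)_{s\in\mathcal F\restriction M}$ in $X$ generates $N_0$, with $N_0(e_1)\le1$. For every $\varepsilon>0$ and all sufficiently large $d$, the index $j=\mathcal G[d]$ satisfies*
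$$\frac{N_0(\mathbf 1_{n_j})^2}{n_j}\le\max_{0\le\beta\le1}\Big[m_{j-1}^2(1-\beta)+\min\big\{m_j^2\beta,\ (\sqrt\beta+\varepsilon m_j)^2\big\}\Big].\tag{7}$$

*Proof.* For $v=v(t,\mathcal H)$, let $\rho(v)$ be the largest $r\in\{0,\dots,\max t\}$ with $\mathcal H[r]=\mathcal G[r]$. With $\mathcal G$ fixed, this depends only on $v$. Put $c(v)=\emptyset$ if $\rho(v)=0$, and otherwise put
$$c(v)=\big(t\cap[1,\rho(v))\big)\cup\{\rho(v)\}.$$
The set $t\cap[1,\rho(v))$ is a proper initial segment of $t$, so it lies in $\mathcal H^\circ$. Since the codes agree at $\rho(v)$, it also lies in $\mathcal G^\circ$. Thus $c$ takes values in the compact family
$$K=\{u\cup u':u\in\widehat{\mathcal G},\ |u'|\le1\}.$$
Apply Lemmas 1 and 2 to $(y_s)$, $c$ and $\varepsilon$. Fix $d>b_0$ and put $j=\mathcal G[d]$.

*Claim. If $s,s'\in\mathcal F{\restriction}L$ are disjoint, no chart of type $j$ contains distinct points $v\in D_s$ and $v'\in D_{s'}$.*

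Suppose otherwise. By symmetry we may write $v=v(t,\mathcal H)$ and $v'=v(t',\mathcal H)$, where $(t,t')$ is plegma in $\mathcal H$, $\mathcal H[d]=\mathcal G[d]$ and $d\le\min t$. Then $\rho(v)\ge d>b_0$. By (F2), $|t|\le|t'|$ and $\max t<\max t'$.

If $\rho(v)<\max t$, then $\rho(v')=\rho(v)$. This number lies in $c(v)\cap c(v')\subseteq I_0$, contradicting $\rho(v)>b_0$.

So $\rho(v)=\max t$, and hence $\rho(v')\ge\max t$. Since $t\notin\mathcal H^\circ$ and the codes agree at $\max t$, we have $t\notin\mathcal G^\circ$. Also $t=c(v)\subseteq I(s)$, because $\min t>b_0$. Finally,
$$t'\cap[1,\max t)\subseteq c(v')\subseteq I_0\cup I(s').$$
This contradicts Lemma 2 and proves the claim.

Let $n=n_j$, and take $s_i,z_i$ from Lemma 3(b) inside $L$. Divide the $z_i$ by $1+\delta$, so that $\|z_i\|\le1$. Put $z=\sum z_i$ and $z_i'=D_{s_i}z_i$. Then $\|z_i-z_i'\|\le\varepsilon$.

Consider charts $(E_k,N_k)$ with disjoint domains. Let $T$ be the set of indices of those of type $j$, and put
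$$\beta=\frac1n\sum_{k\in T}\sum_iN_k(z_i)^2\in[0,1].$$
By (4) and (5),
$$\sum_{k\notin T}N_k(z)^2\le m_{j-1}^2(1-\beta)n,\qquad \sum_{k\in T}N_k(z)^2\le m_j^2\beta n.$$
By the claim, each $E_k$ with $k\in T$ meets the support of at most one $z_i'$. So we also have
$$\Big(\sum_{k\in T}N_k(z)^2\Big)^{1/2}\le\Big(\sum_{k\in T}\sum_iN_k(z_i')^2\Big)^{1/2}+\Big\|\sum_i(z_i-z_i')\Big\|\le(\sqrt\beta+\varepsilon m_j)\sqrt n.$$
Take the supremum over all families of charts, and let $\delta\to0$. This gives (7). ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem B.** Choose $(m_j)$ with $m_\infty=\sup_jm_j\le1+\varepsilon$. The norm of a chart of type $j$ is at most $m_j$ times the $\ell_2$ norm. So $\|x\|_2\le\|x\|\le m_\infty\|x\|_2$ on $X$.

Suppose $N_{\mathcal G}$ is generated by a family of order less than $o(\mathcal G)$. By (6) and Lemma 3(a), we may take this family to be null. Apply Proposition 5 with a tolerance $\eta>0$ such that $1+\sqrt2\,\eta m_\infty\le m_0$.

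If $\beta\ge1/2$, then $\sqrt\beta+\eta m_j\le m_0\sqrt\beta$, so the bracket in (7) is at most $m_{j-1}^2$. If $\beta\le1/2$, it is at most $(m_{j-1}^2+m_j^2)/2$. Both bounds are smaller than $m_j^2$, contradicting (6). Since $\mathcal G$ was arbitrary, every countable $\xi\geq 1$ is an isometric jump. ∎

**Proof of Theorem A.** By decreasing $h$, we may assume $h(2)<\sqrt2$. Put $m_0=\sqrt{h(1)}$ and $m_j=(j+1)!\,m_0$. Choose $0<\eta<1$ with $(1+\eta)/(1-\eta)\le m_0$. Define
$$R(n)=\lceil2n^2/\eta\rceil^n,\qquad g(r)=\sqrt{h\big(\min\{n:r\le R(n)\}\big)}.$$
Construct $X$ and $(w_n)$ from these parameters, and put $X_{\omega_1}=X$.

For $\alpha<\omega_1$, let $\mathcal C$ be the set of *all* normalized 1-unconditional spreading norms with a lower 2-estimate and with $\Delta_n\le w_n$ for every $n$. Let $Y$ be given by Proposition 4, and put $X_\alpha=X\oplus_2Y$.

In all cases, $X_\alpha$ is a sequence lattice with a lower 2-estimate and $\Delta_n(X_\alpha)\le w_n$.

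*Every countable $\xi\le\alpha$ is a jump.* Let $o(\mathcal G)=\xi$. Suppose a model $N$ of $X_\alpha$ of smaller order is equivalent to $N_{\mathcal G}$. By (6) and Lemma 3(a), it is generated by a null family. After passing to a subfamily, the components in $X$ and $Y$ generate models $N'$ and $N''$ with $N^2=(N')^2+(N'')^2$. If $\alpha=\omega_1$, take $N''=0$.

Let $j=\mathcal G[d]$ and $d\to\infty$. Divided by $m_j^2$, the right side of (7) is at most
$$(m_{j-1}/m_j)^2+(1/m_j+\varepsilon)^2,$$
which tends to $\varepsilon^2$. Rescaling $N'$ and using that $\varepsilon$ is arbitrary, we obtain $N'(\mathbf 1_{n_j})=o(m_j\sqrt{n_j})$. Proposition 4(b) gives the same for $N''$. This contradicts (6) and the equivalence of $N$ and $N_{\mathcal G}$.

*No $\xi>\alpha$ is a jump.* Let $\alpha<\omega_1$, and let $N$ be a model of $X_\alpha$ of any order. Take $x$ and $N_0$ from Lemma 3(a). By Lemma 3(b), $N_0$ inherits the upper and lower estimates of $X_\alpha$. Hence $N_0=\lambda N_1$ for some $\lambda\ge0$ and $N_1\in\mathcal C$.

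Let $(y_t)$ be a null family of order $\alpha$ in $Y$ that generates $N_1$. A subfamily of $(x+\lambda y_t)$ generates a model of order $\alpha$. By (3), this model and $N$ are both equivalent to $\|x\||\sum a_i|+N_0(a)$.

*Finite-dimensional subspaces.* We use the standard approximation by disjoint vectors. Let $W$ be an $n$-dimensional subspace with Auerbach basis $f_1,\dots,f_n$. Put $u=\sum|f_i|$, so $\|u\|\le n$. Partition the support of $u$ into at most $R(n)$ sets, on each of which every $f_i/u$ oscillates by at most $\eta/n^2$.

Let $W'$ be the span of the restrictions of $u$ to these sets. It is $w_{R(n)}$-isomorphic to a Euclidean space. It contains vectors $f_i'$ with $|f_i-f_i'|\le\eta u/n^2$. Therefore
$$\Big\|\sum a_i(f_i-f_i')\Big\|\le\eta\max_i|a_i|\le\eta\Big\|\sum a_if_i\Big\|.$$
The distance from $W$ to $\ell_2^n$ is thus at most
$$\frac{1+\eta}{1-\eta}\,w_{R(n)}\le m_0\,g(R(n))\le h(n).$$
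Since $h(2)<\sqrt2$, the space $X_\alpha$ is uniformly non-square, and hence superreflexive by James's theorem [6]. ∎

## 7. Stable spaces and $c_0$

### Proof of Theorem D(a)

We may assume that $X$ is separable. We use the following facts from Krivine and Maurey [7]. A *type* is a pointwise limit of functions $\tau_x=\|x+\cdot\|$. The types with $\tau(0)\le C$ form a compact metrizable space. If $X$ is stable, the operations
$$a\tau_x=\tau_{ax},\qquad \tau_x*\tau_y=\tau_{x+y}$$
extend to all types, with dilation continuous and convolution separately continuous. The spaces $L_p$, $1\le p<\infty$, are stable.

Let $(x_s)$ generate $N$. By (F4), we may assume that $s\mapsto\tau_{x_s}$ extends to a continuous map $t\mapsto\sigma_t$ on $\widehat{\mathcal F}{\restriction}M$. For fixed $a\in\mathbb R^n$, the function
$$\Phi(t_1,\dots,t_n)=(a_1\sigma_{t_1}*\dots*a_n\sigma_{t_n})(0)$$
is separately continuous.

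Run the cyclic construction, choosing the $k$-th appended element so large that $\Phi$ changes by at most $2^{-k}\delta$. We obtain plegma tuples, starting arbitrarily late, for which $\|\sum a_ix_{s_i}\|$ is within $\delta$ of $\Phi(\emptyset,\dots,\emptyset)$. Hence
$$N(a)=(a_1\sigma_\emptyset*\dots*a_n\sigma_\emptyset)(0).$$
Now take an ordinary sequence in $X$ whose types converge to $\sigma_\emptyset$. The same formula applies to any spreading model of that sequence. Thus $N\in\mathcal{SM}_1(X)$. ∎

### Proof of Theorem D(b)

**No finite order suffices.** Fix $d$, and put $k=13d$. For $k$-element sets $s$, let $x_s=\frac1k\sum_{l\le k}\chi_{[1,s(l)]}\in c_0$. Any model $N$ of this family satisfies
$$N(e_1)=1,\qquad N(1,-1)=1/k,\qquad N(-1,2)=1+1/k.$$

Suppose $N$ is generated by $(y_s)$ in $c_0$, indexed by the $d$-element subsets of $M$. We may assume that $y_s$ converges coordinatewise, and that $\|y_s-y_t\|\le2/k$ for all plegma pairs.

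For an integer $r>2d$, let $T=\{M(1),\dots,M(2d),M(r),M(r+1),\dots\}$. Consider the sets
$$\{T(j),T(j+2),\dots,T(j+2d-2)\},\qquad 1\le j\le2d+1.$$
Consecutive ones form plegma pairs. The first does not depend on $r$. Call the last one $s_r$.

Since $4d/k<1/3$, there is $i_0$ such that $|y_{s_r}(i)|\le1/3$ for all $i\ge i_0$ and all $r>2d$. On the remaining coordinates, $y_{s_r}$ converges to numbers of modulus at most $1$. As $(s_r,s_{r+1})$ is plegma, we get $N(-1,2)\le1$, a contradiction.

**Every model has finite order.** Let $(x_s)_{s\in\mathcal F\restriction M}$ generate $N$ in $c_0$. We may assume that $x_s$ converges coordinatewise, and that every infinite subset of $M$ has an initial segment in $\mathcal F$.

*Step 1: reduction to basic sequences.* If $N$ is not a norm, it is generated by a constant sequence [1, Section 6.1].

If $N$ is a norm but $(e_i)$ is not Schauder basic, we use [1, Sections 6.1 and 6.4]. There is $x\in c_0$ such that a subfamily of $(x_s-x)$ generates an unconditional norm $N'$ with $N'(\mathbf 1_n)=o(n)$. The coordinatewise limit of this subfamily must be $0$. Hence
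$$N(a)=\max\Big\{\|x\|\Big|\sum a_i\Big|,\ N'(a)\Big\}.$$
Adding one constant coordinate to a realization of $N'$ gives a realization of $N$ of the same order.

So we may assume that $(e_i)$ is Schauder basic for $N$, with tail projections of norm at most $\Lambda$, where $\Lambda\ge1$.

*Step 2: chains of constants.* Call $f\in\mathbb R^n$ *admissible* if $\sum a_if_i\le N(a)$ for all $a\in\mathbb R^n$. The admissible sequences of each length form a compact convex symmetric set. Subsequences of admissible sequences are admissible.

Say that a real number $b$ *leads* $f$ if $(b,\dots,b,f_1,\dots,f_n)$ is admissible for any number of $b$'s. For infinite $f$, require this for all $n$. By Hahn–Banach and a pointwise limit, a finite sequence led by $b$ extends to an infinite sequence led by $b$.

Let $S$ be the compact convex symmetric set of pairs $(b,c)$ such that $b$ leads $(c,c,\dots)$. Put $\kappa=\max\{c:(c,c)\in S\}$. Then $S\subseteq[-\kappa,\kappa]^2$ and $\kappa|\sum a_i|\le N(a)$. Define increasing symmetric intervals by
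$$J_0=\{0\},\qquad J_{d+1}=\{c:(b,c)\in S\text{ for some }b\in J_d\}.$$
Both $(0,\kappa/\Lambda)$ and $(\kappa,\kappa)$ belong to $S$. By convexity and induction, $(1-(1-1/\Lambda)^d)\kappa\in J_d$ for $d\geq 1$. Hence
$$(-\kappa,\kappa)\subseteq\bigcup_dJ_d.\tag{8}$$

*Step 3: one chain length suffices.* We show that there is $d$ with the following property:

$(*)$ For every $a\in\mathbb R^n$, $n\geq 1$, either $N(a)=\kappa|\sum a_i|$, or $N(a)=|\sum a_if_i|$ for some $f$ led by an element of $J_d$.

Split $M$ into successive blocks $B_p$ with $|B_p|=2p+1$. For an infinite set $P\subseteq\mathbb N$ and $i\le2\min P+1$, let $s_i(P)\in\mathcal F$ be the initial segment of $\{B_p(i):p\in P\}$. Let $\mu_k(P)$ be the median of the list $(x_{s_i(P)}(k))_i$.

Write $P\lhd Q$ if $P(1)<Q(1)<P(2)<Q(2)<\cdots$. In that case the sets $s_i(P)$, followed by the sets $s_i(Q)$, form a plegma tuple.

Suppose $P_\nu\lhd Q_\nu$, $\min P_\nu\to\infty$ and $\mu_{k_\nu}(P_\nu)\to b$. Then:

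$(\dagger)$ The number $b$ leads every limit $f$ of fixed-length subsequences of the lists $(x_{s_i(Q_\nu)}(k_\nu))_i$. If also $\mu_{k_\nu}(Q_\nu)\to c$, then $(b,c)\in S$.

Indeed, the lists are uniformly bounded and their lengths tend to infinity. On each side of the median they therefore contain arbitrarily many nearly equal entries. Passing to limits, we find that $f$ is led by some $b^-\le b$ and by some $b^+\ge b$. By convexity it is led by $b$. The same argument applied to the second lists gives the second assertion.

Put $Q^r=\{r,r+2,r+4,\dots\}$, so that $Q^r\lhd Q^{r+1}$. Given $a$, let $k_r$ be a coordinate at which $\sum_{i\le n}a_ix_{s_i(Q^{r+1})}$ attains its norm. Along a subsequence, the limits
$$f_i=\lim_r x_{s_i(Q^{r+1})}(k_r),\qquad c=\lim_r\mu_{k_r}(Q^r)$$
exist. Then $N(a)=|\sum a_if_i|$, and $c$ leads $f$ by $(\dagger)$. In particular $|c|\le\kappa$. This proves $(*)$ if $\kappa$ belongs to some $J_d$.

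Suppose it does not. Then $\kappa>0$. Moreover, $(b,\kappa)\in S$ forces $b=\kappa$: otherwise $((b+\kappa)/2,\kappa)\in S$, and (8) would put $\kappa$ in some $J_d$. By $(\dagger)$, compactness and symmetry, for every $\eta>0$ there are therefore $\eta'>0$ and $p$ such that, for all $k$,
$$P\lhd Q,\quad\min P\ge p,\quad|\mu_k(P)|\le\kappa-\eta\quad\Longrightarrow\quad|\mu_k(Q)|\le\kappa-\eta'.\tag{9}$$
Starting with $\eta_1=\kappa/2$, choose $\eta_j>0$ and increasing $p_j$ so that (9) holds for $(\eta,\eta',p)=(\eta_j,\eta_{j+1},p_j)$.

Let $P^*=\{p_1,p_3,p_5,\dots\}$. The finitely many sets $s_i(P^*)$ depend only on the first $l$ elements of $P^*$, for some $l$. Since the corresponding vectors lie in $c_0$, there is $k^*$ with $|\mu_k(P^*)|\le\kappa/2$ for all $k\ge k^*$.

For $r>p_{2l}$, put
$$T=\{p_1,\dots,p_{2l},r,r+1,\dots\},\qquad P_j=\{T(j),T(j+2),\dots\}.$$
Then $P_1\lhd\dots\lhd P_{2l+1}=Q^r$ and $\mu_k(P_1)=\mu_k(P^*)$. Iterating (9) gives
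$$|\mu_k(Q^r)|\le\kappa':=\kappa-\eta_{2l+1}\qquad(k\ge k^*,\ r>p_{2l}).$$
By (8), choose $d$ with $[-\kappa',\kappa']\subseteq J_d$. This $d$ does not depend on $a$.

If $k_r\ge k^*$ eventually along our subsequence, then $c\in J_d$. Otherwise $k_r$ takes some value infinitely often. By coordinatewise convergence, all $f_i$ then equal the limit of that coordinate, which has modulus at most $\kappa$. In this case $N(a)=\kappa|\sum a_i|$. This proves $(*)$.

*Step 4: realization at order $d+2$.* By $(*)$ and compactness, for each $m$ there is a finite set $\Gamma_m$ of infinite sequences, each led by an element of $J_d$, such that
$$\max\Big(\Big\{\kappa\Big|\sum a_i\Big|\Big\}\cup\Big\{\Big|\sum a_if_i\Big|:f\in\Gamma_m\Big\}\Big)\ge(1-1/m)N(a)\qquad(a\in\mathbb R^m).\tag{10}$$
For each such $f$, choose $c_0^f,\dots,c_d^f$ such that $c_0^f$ leads $f$, $c_d^f=0$, and $(c_{l+1}^f,c_l^f)\in S$ for $l<d$.

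Let $\Gamma=\{*\}\cup\{(m,f):m\in\mathbb N,\ f\in\Gamma_m\}$. For a set $s$ of size $d+2$, put $y_s(*)=\kappa$. With $l=|s\cap[1,m]|$, put
$$y_s(m,f)=\begin{cases}f_{s(1)},&l\le1,\\ c^f_{l-2},&l\ge2.\end{cases}$$
This vanishes for $m\ge\max s$. So $y_s$ belongs to $c_0(\Gamma)$, which embeds isometrically in $c_0$.

Let $(s_i)_{i\le n}$ be plegma. The numbers $|s_i\cap[1,m]|$ are nonincreasing in $i$, and any two differ by at most one. So $(y_{s_i}(m,f))_i$ has one of three forms:

- a subsequence of $f$;
- copies of $c_0^f$ followed by a subsequence of $f$;
- copies of $c_{l+1}^f$ followed by copies of $c_l^f$.

All of these are admissible, so $\|\sum a_iy_{s_i}\|\le N(a)$.

For $m=s_n(1)$ we have $y_{s_i}(m,f)=f_{s_i(1)}$ for all $i$. Applying (10) to $\sum a_ie_{s_i(1)}$ gives $\|\sum a_iy_{s_i}\|\ge(1-1/m)N(a)$. Hence $N\in\mathcal{SM}_{d+2}(c_0)$. ∎
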